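\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\def\sHom{\mathcal{H}om}
\def\sEnd{\mathcal{E}nd}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\fB{\mathfrak{B}}
\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\eps{\varepsilon}

\begin{document}
\title{The Degree of Rational Connectedness of Moduli Spaces of Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
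We determine the least degree of a rational curve through two generic points of the moduli space $M={\rm SU}_C(r,L)$, for every curve $C$ of genus $g\ge 2$, every rank and every determinant. It is $\lceil(\dim M+1)/2h\rceil$, where $h=\gcd(r,\deg L)$, except for explicit arithmetic progressions of genera in the coprime case, where it is one more. We obtain this by finding the exact degree at which lines in spaces of extensions become very free, and by restricting the components that can contain a very free curve. In particular, two generic bundles are extensions of one and the same pair of bundles exactly when a count of parameters allows it. In rank two, odd degree and genus divisible by four, we also count the curves of least degree through two generic points.
\end{abstract}
\maketitle

\section*{Introduction}

Fix a smooth complex projective curve $C$ of genus $g\ge 2$, an integer $r\ge 2$ and a line bundle $L$ of degree $d$ on $C$. Put $h=\gcd(r,d)$ and $n=(r^2-1)(g-1)$.

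The moduli space $M={\rm SU}_C(r,L)$ of semistable bundles of rank $r$ and determinant $L$ is a Fano variety of dimension $n$. Its Picard group has an ample generator $\Theta$, and $K_M=-2h\Theta$ \cite{DN}. We measure degrees of curves with $\Theta$ and write $M^s$ for the stable locus. The subject of this paper is the \emph{degree of rational connectedness} $k_0(M)$, the least degree of an irreducible rational curve through two generic points of $M$. This is the invariant that Koll\'ar, Miyaoka and Mori \cite{KMM} bounded, by a quadratic function of the dimension, in proving the boundedness of Fano manifolds of Picard number one. For general complete intersections it is studied in \cite{CR}.

Sun \cite{S} solved the corresponding problem for one generic point of $M$. Castravet \cite{C} classified the families of rational curves in rank two and odd degree, and Hwang and Kebekus \cite{HK} studied chains of Hecke curves in rank two. In arbitrary rank, Mustopa and Teixidor i Bigas \cite{MT} constructed $h$ components of $\Mor_k(\P^1,M)$ for each $k$. These are given by bundles on $C\times\P^1$ of two kinds. A \emph{line of extensions} is given by
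\begin{equation}\label{eqline}
0\to p_1^*E_1\otimes p_2^*\cO_{\P^1}(1)\to\cE\to p_1^*E_2\to 0,
\qquad hk=r_1d-rd_1,
\end{equation}
where $E_i$ has rank $r_i>0$ and degree $d_i$. A curve of \emph{Hecke type} is given by
\begin{equation}\label{eqhecke}
0\to p_1^*E'\to\cE\to p_1^*\cO_D\otimes p_2^*\cO_{\P^1}(-1)\to 0,
\qquad hk=r\deg D,
\end{equation}
where $D$ is an effective divisor on $C$. They raised the question of finding $k_0(M)$. In \cite[\S 4]{MT} they join two generic points by a line in a space of extensions large enough to dominate $M$, which requires $hk\ge n-r_1r_2(g-1)$. Our main result gives the exact value.

\begin{thm}\label{thmain}
We have
\[ k_0(M)=\Big\lceil \frac{n+1}{2h}\Big\rceil, \]
unless $h=1$ and one of the following holds:
\begin{itemize}
\item[(a)] $r$ is odd and $g\equiv 3 \pmod r$;
\item[(b)] $r$ is even, $g\equiv 2$ or $3\pmod{2r}$, and $(r,g)\ne(2,2),(2,3)$.
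\end{itemize}
In these cases $k_0(M)=\lceil (n+1)/2\rceil+1$.
\end{thm}

In particular, the value $(r^2/2-1)(g-1)$ stated for even $r$ in \cite[Proposition 4.1]{MT} cannot be attained when $h=1$.

The inequality $2hk_0(M)\ge n+1$ is the usual count of parameters. The work lies in attaining it, and in showing that no curve attains it in cases (a) and (b). The curves come from the next theorem. Recall that $f:\P^1\to M^s$ is \emph{very free} if $f^*T_M$ is ample. We exclude here the case $g=r=2$ with $d$ even, in which $M=\P^3$.

\begin{thm}\label{thlines}
Let $f$ be a generic line of extensions \eqref{eqline} with $hk\ge r_1r_2(g-1)$. Then $f$ maps to $M^s$. If $2hk\le n+1$, then
\[ f^*T_M\cong\cO(2)\oplus\cO(1)^{2hk-2}\oplus\cO^{n+1-2hk}. \]
If $2hk\ge n+1$, then $f$ is very free.
\end{thm}

The condition $r_1d-rd_1\ge r_1r_2(g-1)$ is the criterion of Lange and Hirschowitz for one generic bundle to have a subbundle of rank $r_1$ and degree $d_1$ (see \cite{RT}). We obtain the criterion for two bundles.

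\begin{cor}\label{corpair}
Let $F,F'$ be a generic pair of points of $M$, and let $0<r_1<r$. There are subbundles $E_1\subset F$ and $E_1'\subset F'$ of rank $r_1$ and degree $d_1$ with
\[ E_1\cong E_1',\qquad F/E_1\cong F'/E_1' \]
if and only if $2(r_1d-rd_1)>n$.
\end{cor}

The exceptions in Theorem \ref{thmain} arise because some degrees carry no lines of extensions, and the other families in those degrees move less than expected.

\begin{thm}\label{thcomp}
If a component of $\Mor_k(\P^1,M^s)$ contains a very free curve, then its generic member is either a line of extensions with $2hk\ge n+1$, or a curve of Hecke type with $(2r-1)\deg D\ge n$.
\end{thm}

Thus, if $r$ does not divide $hk$, the number of components containing very free curves is $0$ for $2hk\le n$ and $h$ for $2hk>n$. We prove that the bound for Hecke type is sharp only in rank two and odd degree, which is all that Theorem \ref{thmain} needs. We do not classify the components that contain no very free curve.

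Our main tool is the Hitchin map. A curve fails to be very free exactly when its bundles carry a nonzero family of traceless Higgs fields. Hwang and Ramanan \cite{HR} exploited this for Hecke curves. For a line of extensions, we stratify the pairs of Higgs fields on $E_1$ and $E_2$ by the coincidences among their eigenvalues. A theorem of Laumon bounds the dimension of each stratum, and a theorem of Hirschowitz bounds from below the number of conditions that a pair imposes on the line. The two estimates together are sharp.

Section \ref{secprel} translates the problem into one about Higgs fields on $C\times\P^1$. Section \ref{seclines} proves Theorem \ref{thlines} and Corollary \ref{corpair}, and Section \ref{seccomp} proves Theorem \ref{thcomp}. In Section \ref{sectwo} we deduce Theorem \ref{thmain}. We also show there that if $r=2$, $d$ is odd and $4$ divides $g$, then two generic points lie on exactly $2^g\binom{g}{g/2}$ rational curves of least degree.

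\section{Preliminaries}\label{secprel}

We write $\gamma=g-1$ and $K=K_C$. Let $S=C\times\P^1$, with projections $p_1,p_2$, and let $C_t=C\times\{t\}$. For a sheaf $\cE$ on $S$ put $\cE_t=\cE|_{C_t}$ and $\cE(a)=\cE\otimes p_2^*\cO_{\P^1}(a)$. The sheaf of traceless endomorphisms is denoted by $\sEnd_0$.

We use two results on generic bundles. The first is due to Hirschowitz (see \cite[Theorem 1.2]{RT}) and the second to Laumon \cite{Lau}.

\begin{thm}\label{thgeneric}
Fix ranks and degrees.
\begin{itemize}
\item[(i)] For a generic pair of bundles $E_1,E_2$ on $C$, at least one of $\Hom(E_1,E_2)$ and $\Ext^1(E_1,E_2)$ is zero.
\item[(ii)] For a generic bundle $E$, the only nilpotent element of $\Hom(E,E\otimes K)$ is zero.
\end{itemize}
\end{thm}

Both properties are unchanged when all the bundles are tensored with the same line bundle. They therefore remain true if we prescribe $\det E_1\otimes\det E_2$, or $\det E$. By (ii), the map taking a Higgs field to its characteristic polynomial,
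\begin{equation}\label{eqhitchin}
\Hom(E,E\otimes K)\to\bigoplus_{i=1}^{{\rm rank}\,E}H^0(K^i),
\end{equation}
is finite, since it is given by homogeneous polynomials whose only common zero is the origin (cf.\ \cite{PP}).

Let $\cB$ be the stack of bundles of rank $r$ and determinant $L$ on $C$. It is smooth and irreducible of dimension $n$. Let $\fB$ be the stack of bundles of rank $r$ on $S$ with determinant $(p_1^*L)(a)$ for some integer $a$. For $\cE\in\fB$ we define
\[ \Delta(\cE)=2rc_2(\cE)-(r-1)c_1(\cE)^2,\qquad
\nu(\cE)=h^0(\sEnd_0\cE\otimes p_1^*K). \]
Serre duality and Riemann--Roch give
\begin{equation}\label{eqRR}
\begin{gathered}
\nu(\cE)=h^2(\sEnd_0\cE(-2)),\\
\chi(\sEnd_0\cE)=-n-\Delta(\cE),\qquad \chi(\sEnd_0\cE\otimes p_1^*K)=n-\Delta(\cE).
\end{gathered}
\end{equation}

\begin{lem}\label{lemlift}
Every morphism $f:\P^1\to M$ of degree $k$ whose image meets $M^s$ is induced by some $\cE\in\fB$ with all $\cE_t$ semistable. For any such $\cE$ we have $\Delta(\cE)=2hk$.
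\end{lem}

\begin{proof}
For curves in $M^s$ this is in \cite[\S 2]{S}. In general, the obstruction to finding $\cE$ over the generic point of $\P^1$ lies in the Brauer group of $\C(t)$, which is zero. Langton's theorem \cite{Lan} extends $\cE$ over the remaining points with semistable fibers. Since $\Theta$ is a determinant of cohomology \cite{DN}, the formula for the degree follows from Grothendieck--Riemann--Roch.
\end{proof}

The bundles in \eqref{eqline} have $\Delta=2(r_1d-rd_1)$, and those in \eqref{eqhecke} have $\Delta=2r\deg D$. The next lemma adapts standard facts on free curves \cite[II.3]{K} so as to allow curves through the singular locus of $M$.

\begin{lem}\label{lemnu}
Let $\cE\in\fB$.
\begin{itemize}
\item[(i)] If $H^2(\sEnd_0\cE(-1))=0$, then $\fB$ is smooth at $\cE$, and a generic deformation of $\cE$ is semistable on every $C_t$. It is stable on every $C_t$ unless $g=r=2$ and $d$ is even.
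\item[(ii)] If $\nu(\cE)=0$, then {\rm (i)} applies, and two generic points of $M$ are joined by a morphism $\P^1\to M$ of degree $\Delta(\cE)/2h$ induced by a deformation of $\cE$.
\item[(iii)] Suppose that $\cE$ is the generic member of an irreducible family for which the pairs $(\cE_0,\cE_\infty)$ are stable and dominate $M\times M$. Then $\nu(\cE)=0$ and $\Delta(\cE)\ge n+1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The hypothesis is open, and it implies that restriction to any $C_t$ is a smooth morphism $\fB\to\cB$. So the evaluation map $\fB\times\P^1\to\cB$ is smooth near $\{\cE\}\times\P^1$. The bundles having a subbundle of rank $r_1$ and degree $d_1$ with $r_1d-rd_1\le0$ form a locus of codimension at least $r_1(r-r_1)\gamma-(r_1d-rd_1)$ in $\cB$. This is at least two, unless $g=r=2$ and $r_1d=rd_1$. A locus of codimension two in $\fB\times\P^1$ does not dominate $\fB$.

(ii) The map $H^2(\sEnd_0\cE(-2))\to H^2(\sEnd_0\cE(-1))$ is onto, so (i) applies. Moreover, restriction to $C_0\sqcup C_\infty$ defines a morphism $\fB\to\cB\times\cB$ that is smooth, hence open, near $\cE$.

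(iii) We have $p_{2*}\sEnd_0\cE=0$, because $\cE_t$ is simple for generic $t$. By \eqref{eqRR}, the coherent sheaf $\cT=R^1p_{2*}\sEnd_0\cE$ has rank $n$ and degree $\Delta(\cE)$, and $h^1(\cT(-2))=\nu(\cE)$. By generic smoothness,
\[ H^0(\cT)=H^1(\sEnd_0\cE)\to H^1(\sEnd_0\cE_0)\oplus H^1(\sEnd_0\cE_\infty)=\cT|_0\oplus\cT|_\infty \]
is onto. So all summands of $\cT/{\rm torsion}$ have positive degree, and $\nu(\cE)=0$. The Kodaira--Spencer map $\cO(2)\to\cT$ is nonzero at the generic point, so one summand has degree at least two.
\end{proof}

\section{Lines of extensions}\label{seclines}

In this section $E_1,E_2$ are generic bundles of ranks $r_1,r_2$ and degrees $d_1,d_2$, with $r_1+r_2=r$ and $\det E_1\otimes\det E_2\cong L$. We put
\[ \delta=r_1d-rd_1,\qquad y=\delta-r_1r_2\gamma,\qquad N=(r_1^2+r_2^2-1)\gamma+1, \]
and we assume that $y\ge0$. Note that
\[ N-2y=n+1-2\delta. \]
By Theorem \ref{thgeneric}(i), $\Ext^1(E_1,E_2)=0$ and $\dim\Hom(E_1,E_2)=y$.

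Let $V=\Ext^1(E_2,E_1)$. An extension \eqref{eqline} is given by a pair $(e_0,e_1)\in V\oplus V$. Let $H$ be the space of pairs $\theta=(\theta_1,\theta_2)$ with $\theta_i\in\Hom(E_i,E_i\otimes K)$ and $\tr\theta_1+\tr\theta_2=0$. It has dimension $N$. For $\theta\in H$ and $e\in V$ set
\[ \theta\cdot e=\theta_1e-e\theta_2\in\Ext^1(E_2,E_1\otimes K), \]
and define
\[ j(\theta)=\dim\{\phi\in\Hom(E_1,E_2):\phi\theta_1=\theta_2\phi\}. \]

\begin{lem}\label{lemlinear}
If $\cE$ is given by $(e_0,e_1)$, then
\[ \nu(\cE)=\dim\{\theta\in H:\theta\cdot e_0=\theta\cdot e_1=0\}. \]
The space $\Ext^1(E_2,E_1\otimes K)$ has dimension $y$, and the linear map $e\mapsto\theta\cdot e$ has rank $y-j(\theta)$.
\end{lem}

\begin{proof}
Every map $\cE\to\cE\otimes p_1^*K$ preserves the subbundle $(p_1^*E_1)(1)$, as one sees on the fibers of $p_1$. It therefore induces a pair $(\theta_1,\theta_2)$. The pair determines the map, because $\Hom(E_2,E_1\otimes K)=\Ext^1(E_1,E_2)^*=0$. A pair comes from such a map exactly when it is compatible with the extension class. This proves the first statement. By Serre duality, the transpose of $e\mapsto\theta\cdot e$ is the map $\Hom(E_1,E_2)\to\Hom(E_1,E_2\otimes K)$ sending $\phi$ to $\phi\theta_1-\theta_2\phi$. This proves the second.
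\end{proof}

We must show that $j(\theta)$ is large only on small subsets of $H$.

\begin{lem}\label{lemsub}
Write $y=mr_1r_2+s$ with $0\le s<r_1r_2$. Let $\cA\subset\sHom(E_1,E_2)$ be a subsheaf of rank at most $\rho$, where $\rho\le r_1r_2$, and put $x=1-\rho/(r_1r_2)$. Then
\[ h^0(\cA)\le m\rho+\min(s,\rho)\le(1-x)y+\rho x. \]
\end{lem}

\begin{proof}
Fix a point $P\in C$. By Theorem \ref{thgeneric}(i), $\Hom(E_1,E_2(-mP))$ has dimension $s$ and $\Hom(E_1,E_2(-(m+1)P))=0$. Hence $h^0(\cA(-mP))\le\min(s,\rho)$. Each twist by $P$ adds at most $\rho$ sections, which gives the first inequality. The second holds because $\min(s,\rho)-(1-x)s$ is largest for $s=\rho$.
\end{proof}

Consider the eigenvalues of $\theta_1$ and $\theta_2$ over an algebraic closure of $\C(C)$, counted without multiplicity. If they have none in common, then $j(\theta)=0$. Otherwise we say that $\theta$ has \emph{type} $(q,\ell_1,\ell_2)$ if there are $q+1$ common eigenvalues and $\ell_i$ eigenvalues belonging to $\theta_i$ alone. To a type we attach the numbers
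\begin{equation}\label{eqtype}
\begin{gathered}
w_i=q+\ell_i,\qquad \rho=(r_1-w_1)(r_2-w_2)+q,\qquad x=1-\frac{\rho}{r_1r_2},\\
B=q^2+2q+\ell_1^2+\ell_2^2,\qquad \iota=\#\{i:\ell_i>0\}.
\end{gathered}
\end{equation}
We have $w_i\le r_i-1$, and a direct computation gives $xr_i=w_i+\eps_i$, where
\begin{equation}\label{eqeps}
\eps_1=\frac{(r_1-w_1)w_2-q}{r_2}\ge0,\qquad \eps_2=\frac{(r_2-w_2)w_1-q}{r_1}\ge0.
\end{equation}
In particular $0\le x<1$.

\begin{lem}\label{lemtype}
The elements of $H$ of type $(q,\ell_1,\ell_2)$ form a constructible set of dimension at most $B\gamma+\iota$. For each of them, $j(\theta)=h^0(\cA)$ for a subsheaf $\cA\subset\sHom(E_1,E_2)$ of rank at most $\rho$. The only element of type $(0,0,0)$ is $\theta=0$.
\end{lem}

\begin{proof}
Ignore the condition on the trace for the moment. Each of the three sets of eigenvalues is Galois invariant, so it is the set of roots of a monic squarefree polynomial over $\C(C)$. In any local trivialization of $K$ the eigenvalues are integral over $\cO_C$. Hence, if such a polynomial has degree $\ell\ge1$, its coefficients lie in $\bigoplus_{i=1}^{\ell}H^0(K^i)$, which has dimension $\ell^2\gamma+1$.

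The three polynomials determine the characteristic polynomials of $\theta_1$ and $\theta_2$ up to finitely many choices of multiplicities. As \eqref{eqhitchin} is finite, the pairs of the given type depend on at most
\[ \big((q+1)^2+\ell_1^2+\ell_2^2\big)\gamma+1+\iota \]
parameters. Adding the same element of $H^0(K)$ to $\theta_1$ and $\theta_2$ preserves the type. So the condition on the trace lowers the dimension by $g$, giving $B\gamma+\iota$.

Let $\cA$ be the kernel of the map of sheaves $\phi\mapsto\phi\theta_1-\theta_2\phi$. Let $u_\lambda,v_\lambda\ge1$ be the algebraic multiplicities of a common eigenvalue $\lambda$ in $\theta_1$ and $\theta_2$. Local sections of $\cA$ respect generalized eigenspaces, so the rank of $\cA$ is at most
\[ \sum_\lambda u_\lambda v_\lambda\le\Big(1+\sum_\lambda(u_\lambda-1)\Big)\Big(1+\sum_\lambda(v_\lambda-1)\Big)+q\le(r_1-w_1)(r_2-w_2)+q. \]
The last step uses $\sum u_\lambda\le r_1-\ell_1$ and $\sum v_\lambda\le r_2-\ell_2$.

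In type $(0,0,0)$ there is a single eigenvalue, which is zero by the condition on the trace. Then $\theta=0$ by Theorem \ref{thgeneric}(ii).
\end{proof}

\begin{lem}\label{lemnum}
For every type other than $(0,0,0)$ we have
\[ B\gamma+\iota+2\rho x<xN+1, \]
unless $g=r_1=r_2=2$ and the type is $(1,0,0)$.
\end{lem}

\begin{proof}
Put $R=r_1^2+r_2^2$. The right side minus the left side is the affine function
\[ \Phi(\gamma)=x\big((R-1)\gamma+1-2\rho\big)+1-B\gamma-\iota. \]
Since $xr_i\ge w_i$ and $r_i\ge w_i+1$,
\[ xR\ge\sum_i w_i(w_i+1)\ge B+q^2+\ell_1+\ell_2\ge B+1. \]
As $x<1$, the function $\Phi$ is strictly increasing. It is therefore enough to show that $\Phi(1)\ge0$, with equality only if $r_1=r_2=2$ and the type is $(1,0,0)$.

From $2\rho=2r_1r_2(1-x)\le R(1-x)$ we get $x(R-2\rho)\ge x^2R=\sum_i(w_i+\eps_i)^2$. Hence
\begin{equation}\label{eqPhi}
\Phi(1)\ge(q-1)^2+2q(\ell_1+\ell_2)-\iota+\sum_i(2w_i\eps_i+\eps_i^2).
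\end{equation}

Suppose that $q\ge1$. Since $\iota\le\ell_1+\ell_2$, the right side of \eqref{eqPhi} is positive for every type except possibly $(1,0,0)$. For that type it is nonnegative. It then vanishes only if $\eps_1=(r_1-2)/r_2$ and $\eps_2=(r_2-2)/r_1$ both vanish.

Suppose that $q=0$ and $\iota=1$, say $\ell_1>0$. Then $\eps_2>0$ by \eqref{eqeps}, so $\Phi(1)>0$.

Finally, suppose that $q=0$ and $\iota=2$. Then $1\le w_i\le r_i-1$, and
\[ 2w_1\eps_1=\frac{2w_2w_1(r_1-w_1)}{r_2}\ge\frac{2(r_1-1)}{r_2}\ge\frac{r_1}{r_2}. \]
In the same way $2w_2\eps_2\ge r_2/r_1$. So $\Phi(1)\ge1-2+2>0$.
\end{proof}

\begin{prop}\label{propkey}
For a generic extension \eqref{eqline} with $\delta\ge r_1r_2\gamma$,
\[ \nu(\cE)=\max(0,\ n+1-2\delta). \]
\end{prop}

\begin{proof}
Lemma \ref{lemlinear} gives $\nu(\cE)\ge N-2y=n+1-2\delta$.

For the other inequality, partition $H$ into finitely many constructible sets $Z$. One of them consists of the pairs with no common eigenvalue. On each of the others, the type and the value $j$ of $j(\theta)$ are constant. We claim that
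\begin{equation}\label{eqclaim}
\dim Z+2j\le\max(N,2y)
\end{equation}
for each $Z$. This is clear for the first set, where $j=0$. It is also clear for type $(0,0,0)$, where $Z=\{0\}$ and $j=y$. For the other types, apart from the exception in Lemma \ref{lemnum}, Lemmas \ref{lemsub}, \ref{lemtype} and \ref{lemnum} give
\[ \dim Z+2j\le B\gamma+\iota+2\rho x+2(1-x)y<xN+(1-x)\,2y+1. \]
The left side is an integer and $0\le x\le1$, so \eqref{eqclaim} follows.

In the exceptional case $N=8$, $\dim Z\le3$, $\rho=2$ and $r_1r_2=4$. If $y\le4$, the first bound of Lemma \ref{lemsub} gives $j\le2$, so $\dim Z+2j\le7$. If $y\ge5$, the second bound gives $\dim Z+2j\le y+5\le2y$. This proves the claim.

Now consider
\[ I=\{(\theta,e_0,e_1)\in H\times V\times V:\theta\cdot e_0=\theta\cdot e_1=0\}. \]
By Lemma \ref{lemlinear}, its part over $Z$ has dimension $\dim Z+2(\dim V-y+j)$. So \eqref{eqclaim} gives $\dim I\le2\dim V+\max(N-2y,0)$. The projection $I\to V\times V$ is onto, and its fiber over $(e_0,e_1)$ has dimension $\nu(\cE)$. The result follows.
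\end{proof}

\begin{proof}[Proof of Theorem \ref{thlines}]
A bundle on $S$ has the form \eqref{eqline} exactly when its restriction to every fiber of $p_1$ is $\cO(1)^{r_1}\oplus\cO^{r_2}$; one takes $E_1=p_{1*}\cE(-1)$. This bundle on $\P^1$ is rigid, so the extensions \eqref{eqline} form an open substack of $\fB$.

Filter $\sEnd\,\cE(-1)$ using \eqref{eqline}. The only graded piece that can have nonzero $H^2$ is $p_1^*\sHom(E_1,E_2)(-2)$, and its $H^2$ is $\Ext^1(E_1,E_2)=0$. By Lemma \ref{lemnu}(i), the generic extension defines a map $f$ to $M^s$, of degree $k=\delta/h$.

The bundle $f^*T_M=R^1p_{2*}\sEnd_0\cE$ has $H^1(f^*T_M(-1))=H^2(\sEnd_0\cE(-1))=0$. So it has no negative summands, and the number of its trivial summands is $h^1(f^*T_M(-2))=\nu(\cE)$. We now apply Proposition \ref{propkey}. If $2\delta\ge n+1$, there are no trivial summands. If $2\delta\le n+1$, there are exactly $2\delta-1$ positive summands, and their degrees add up to $2\delta$.
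\end{proof}

\begin{proof}[Proof of Corollary \ref{corpair}]
Suppose that $2\delta\ge n+1$. Then $2y\ge N>0$, so $\nu(\cE)=0$ by Proposition \ref{propkey}. By Lemma \ref{lemnu}(ii) and the openness just noted, a generic pair $(F,F')$ equals $(\cE_0,\cE_\infty)$ for some extension \eqref{eqline}.

Conversely, if $F$ and $F'$ are both extensions of $E_2$ by $E_1$, their two classes define a bundle \eqref{eqline} with $\cE_0\cong F$ and $\cE_\infty\cong F'$. These bundles lie in countably many irreducible families. If the generic pair arises in this way, one of the families dominates $M\times M$. Lemma \ref{lemnu}(iii) then gives $2\delta\ge n+1$.
\end{proof}

\section{Components containing very free curves}\label{seccomp}

Let $\fB^\circ\subset\fB$ be the open substack where $\nu=0$. It is smooth by Lemma \ref{lemnu}. Let $\cE$ be a generic point of one of its components, and write its restriction to the generic fiber of $p_1$ as
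\[ \cO(\alpha_1)^{r_1}\oplus\dots\oplus\cO(\alpha_l)^{r_l},\qquad\alpha_1>\dots>\alpha_l. \]
Let $0=\cE^0\subset\cE^1\subset\dots\subset\cE^l=\cE$ be the relative Harder--Narasimhan filtration. Its quotients $\cF_i=\cE^i/\cE^{i-1}$ are torsion free, of generic splitting type $\cO(\alpha_i)^{r_i}$. The integers $c_i=c_2(\cF_i(-\alpha_i))$ are nonnegative, and $c_i=0$ only if $\cF_i(-\alpha_i)$ is the pullback of a bundle on $C$ (\cite[Lemma 1.4]{GL}, \cite[Lemma 2.2]{S}).

We use the deformation theory of filtered sheaves of Drezet and Le Potier \cite[\S1]{DL}, in the way Walter applies it to ruled surfaces in \cite[\S2]{W2}. There is an exact triangle
\[ R\sHom_-(\cE,\cE)\to\sEnd\,\cE\to\cQ. \]
The first term is filtered with graded pieces $R\sHom(\cF_i,\cF_j)$ for $i\ge j$, and $\cQ$ is filtered with the pieces for $i<j$. The hypercohomology groups $\Ext^*_-(\cE,\cE)$ of the first term govern the deformations of $\cE$ together with its filtration.

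\begin{lem}\label{lemfilt}
We have $H^0(\cQ)=H^1(\cQ)=0$, so that $\Ext^1_-(\cE,\cE)=\Ext^1(\cE,\cE)$. This space maps onto $\bigoplus_i\Ext^1(\cF_i,\cF_i)$. For $1\le a<b\le l$,
\begin{equation}\label{eqchi}
\sum_{a\le i<j\le b}\chi(\cF_i,\cF_j)\ge0.
\end{equation}
\end{lem}

\begin{proof}
Restriction to the generic fiber of $p_1$ shows that $\Hom(\cF_i,\cF_j)=0$ for $i<j$. Together with Serre duality, it also shows that $\Ext^2(\cF_i,\cF_j)=0$ for $i\ge j$. This gives $H^0(\cQ)=0$, $\Ext^2_-(\cE,\cE)=0$ and the asserted surjectivity.

The filtration extends flatly over a dense open subset of the smooth stack $\fB^\circ$. As $\cE$ is generic, $\Ext^1_-(\cE,\cE)\to\Ext^1(\cE,\cE)$ is onto. Hence $H^1(\cQ)=0$.

Deleting $\cE^a,\dots,\cE^{b-1}$ gives a coarser filtration, with its own complex $\cQ'$. There is a triangle $\cQ''\to\cQ\to\cQ'$, in which $\cQ''$ has the graded pieces with $a\le i<j\le b$. As before $H^0(\cQ')=0$, so $H^1(\cQ'')=0$. Thus $\chi(\cQ'')\ge0$, which is \eqref{eqchi}.
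\end{proof}

The next step is where we use two points rather than one. The idea is that the determinant of $\cE^j_t$ does not depend on $t$, so a subbundle that cannot move inside $\cE_t$ would impose a relation between any two of the bundles $\cE_t$.

\begin{lem}\label{lemhom}
For $1\le j<l$ we have $\Hom(\cF_j,\cF_{j+1}(1))\ne0$.
\end{lem}

\begin{proof}
Suppose that this space is zero. Then $\Hom(\cE^j,(\cE/\cE^j)(1))=0$, because all the other graded pieces have negative degree on the generic fiber of $p_1$.

Choose $t$ such that all the $\cF_i$ are locally free along $C_t$. Then $\cQ_t$ is a vector bundle, and $H^0(\cQ_t)$ is the space of first order deformations of the flag $\cE^\bullet_t$ inside the fixed bundle $\cE_t$. Since $H^1(\cQ)=0$, the restriction $H^0(\cQ(1))\to H^0(\cQ_t)$ is onto. Its composition with the natural map
\[ H^0(\cQ_t)\to\Hom(\cE^j_t,\cE_t/\cE^j_t) \]
factors through $\Hom(\cE^j,(\cE/\cE^j)(1))=0$. So no first order deformation of the flag moves $\cE^j_t$.

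It follows that a class in $\Ext^1_-(\cE,\cE)=\Ext^1(\cE,\cE)$ that induces the trivial deformation of $\cE_t$ also induces the trivial deformation of $\det\cE^j_t$. As $H^1(\cO_S)\cong H^1(\cO_{C_t})$, it induces the trivial deformation of $\det\cE^j$.

Choose a second such point $t'$. Since $\nu(\cE)=0$, the map
\[ H^1(\sEnd_0\cE)\to H^1(\sEnd_0\cE_t)\oplus H^1(\sEnd_0\cE_{t'}) \]
is onto. So every traceless class is the sum of a class that vanishes on $C_t$ and a class that vanishes on $C_{t'}$. Therefore every first order deformation of $\cE$ that fixes $\det\cE$ also fixes $\det\cE^j$.

On the other hand, let $0\ne\eta\in H^1(\cO_S)$. By Lemma \ref{lemfilt} there is a first order deformation that moves $\det\cF_j$ by $\eta$, moves $\det\cF_{j+1}$ by $-\eta$, and fixes the other $\cF_i$. This is a contradiction.
\end{proof}

\begin{prop}\label{propcomp}
Up to a twist by $p_2^*\cO_{\P^1}(a)$, the generic point $\cE$ of a component of $\fB^\circ$ has the form \eqref{eqline}, or the form \eqref{eqhecke} with $(2r-1)\deg D\ge n$.
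\end{prop}

\begin{proof}
Suppose first that $l\ge2$. Lemma \ref{lemhom} gives $\alpha_j=\alpha_{j+1}+1$ for all $j$. By Riemann--Roch,
\[ \chi(\cF_j,\cF_{j+1})=-r_{j+1}c_j-r_jc_{j+1}. \]
By \eqref{eqchi} all the $c_j$ vanish, so $\cF_j=(p_1^*E_j)(\alpha_j)$ for bundles $E_j$ on $C$. If $l=2$, we have \eqref{eqline}.

Assume that $l\ge3$. By the surjectivity in Lemma \ref{lemfilt}, the $E_j$ are generic up to a common twist. Lemma \ref{lemhom} says that $\Hom(E_j,E_{j+1})\ne0$, so $\mu(E_{j+1})-\mu(E_j)>\gamma$ by Theorem \ref{thgeneric}(i). Hence
\[ \chi(\cF_1,\cF_3)=-r_1r_3\big(\mu(E_3)-\mu(E_1)-\gamma\big)<0. \]
Since $\chi(\cF_1,\cF_2)=\chi(\cF_2,\cF_3)=0$, this contradicts \eqref{eqchi}.

Suppose now that $l=1$. Twist so that $\alpha_1=0$, and put $c=c_2(\cE)$, so that $\Delta(\cE)=2rc$. The sheaf $R^1p_{1*}\cE(-1)$ is torsion of length $c$. By \cite[Proposition 2]{W1}, the torsion free sheaves on $S$ with the numerical invariants of $\cE$ that are trivial on the generic fiber of $p_1$ form an irreducible stack. This stack contains sheaves $p_1^*W\oplus\mathcal I_Z$, where $Z$ consists of $c$ points on distinct fibers. For these the torsion sheaf above is supported at $c$ distinct points, which is an open condition. So $R^1p_{1*}\cE(-1)\cong\cO_D$ for a reduced divisor $D$ of degree $c$. The relative Beilinson sequence of $\cE$ (see \cite[\S3]{W2}) is then \eqref{eqhecke}, with $E'=p_{1*}\cE$.

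Over each point of $D$, the restriction of $\cE$ to the fiber has degree zero and is not trivial, so it is not rigid. Hence the torsion sheaf $R^1p_{1*}\sEnd_0\cE$ has length at least $c$. Using \eqref{eqRR}, we obtain
\[ 0=\nu(\cE)\ge\chi(K\otimes p_{1*}\sEnd_0\cE)\ge\chi(\sEnd_0\cE\otimes p_1^*K)+c=n-(2r-1)c. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thcomp}]
Let $f:\P^1\to M^s$ be induced by $\cE$. Then $H^i(f^*T_M(a))=H^{i+1}(\sEnd_0\cE(a))$ for all $i$ and $a$. So $f$ is very free exactly when $\cE\in\fB^\circ$. In that case the deformation spaces of $f$ and of $\cE$ are smooth and are identified with each other. Now apply Proposition \ref{propcomp}. The inequality $2hk\ge n+1$ holds for every very free curve, because $f^*T_M$ contains $\cO(2)$.
\end{proof}

\begin{rem}
The loss of one parameter for each point of $D$ has a simple explanation. The class of \eqref{eqhecke} consists of a pair of vectors $v_0,v_1\in E'_P$ for each $P\in D$. The bundles $\cE_0$ and $\cE_\infty$ depend only on the lines that these vectors span. So we can rescale $v_1$ separately at each $P$ without moving either end of the curve.
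\end{rem}

\begin{prop}\label{proprk2}
Let $r=2$ and let $d$ be odd. There is a bundle $\cE\in\fB$ of the form \eqref{eqhecke} with $\deg D=g-1$ and $\nu(\cE)=0$.
\end{prop}

\begin{proof}
Let $D$ be a generic effective divisor of degree $g-1$, and let $E'$ be generic with determinant $L(-D)$. At each $P\in D$ take the vectors $v_0,v_1$ to be a basis of $E'_P$. Then $\cE$ is locally free and $p_{1*}\cE=E'$. An endomorphism of $\cE$ defined near the fiber over $P$ acts by a scalar on the quotient in \eqref{eqhecke}. It therefore multiplies both $v_0$ and $v_1$ by that scalar. Hence
\[ \nu(\cE)\le h^0(\sEnd_0E'\otimes A),\qquad A=K(-D). \]

Suppose that the generic $E'$ has a nonzero section $\theta$ of $\sEnd_0E'\otimes A$. By twisting, the same holds for the generic bundle of rank two and degree $d-g+1$. Such bundles depend on $4g-3$ parameters. By Theorem \ref{thgeneric}(ii), $\det\theta$ is a nonzero element of $H^0(A^2)$, a space of dimension $g-1$.

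If the spectral curve of $\theta$ is integral, then it has planar singularities and arithmetic genus $3g-2$, and $E'$ is the direct image of a torsion free sheaf of rank one on it \cite{BNR}. Since $\theta$ can be rescaled, such $E'$ depend on at most $(g-2)+(3g-2)=4g-4$ parameters. This is too few.

Otherwise $\theta$ has eigenvalues $\pm\sigma$ with $0\ne\sigma\in H^0(A)$. Let $L_\pm\subset E'$ be the corresponding line subbundles. Then $\theta+\sigma$ induces a nonzero map $E'/L_-\to L_+\otimes A$. So one of $L_\pm$ satisfies $\deg E'-2\deg L_\pm\le g-1$. For a generic bundle this number is at least $g-1$ (see \cite{RT}). Here it is also congruent to $g$ modulo two, because $d$ is odd. This is again a contradiction.
\end{proof}

\section{Curves of least degree through two generic points}\label{sectwo}

\begin{proof}[Proof of Theorem \ref{thmain}]
Suppose that two generic points are joined by a rational curve of degree $k$. The bundles given by Lemma \ref{lemlift} lie in countably many irreducible families, and one of these dominates $M\times M$. By Lemma \ref{lemnu}(iii), there is a bundle $\cE\in\fB^\circ$ with $\Delta(\cE)=2hk\ge n+1$. Conversely, by Lemma \ref{lemnu}(ii), any $\cE\in\fB^\circ$ with $\Delta(\cE)=2hk$ gives $k_0(M)\le k$. Thus $2hk_0(M)$ is the least value of $\Delta$ on $\fB^\circ$, and $k_0(M)\ge k_1:=\lceil(n+1)/2h\rceil$.

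Let $k\ge k_1$. The congruence
\[ r_1d\equiv hk\pmod r \]
has exactly $h$ solutions with $0\le r_1<r$. So it has a solution with $r_1\neq0$, unless $h=1$ and $r$ divides $k$. Given such a solution, define $d_1$ by $r_1d-rd_1=hk$. Since $2hk\ge n+1>2r_1r_2\gamma$, Proposition \ref{propkey} provides $\cE\in\fB^\circ$ with $\Delta(\cE)=2hk$. Therefore $k_0(M)=k_1$ unless $h=1$ and $r$ divides $k_1$, and in that case $k_0(M)\le k_1+1$.

Assume from now on that $h=1$. Then $2k_1=n+\eps$ with $\eps\in\{1,2\}$, and $r$ divides $k_1$ exactly when $n\equiv-1$ or $-2\pmod{2r}$. If $r$ is even, then $n\equiv-\gamma\pmod{2r}$, so the condition is $g\equiv2$ or $3\pmod{2r}$. If $r$ is odd, then $n$ is even and $n\equiv-\gamma\pmod r$, so the condition is $g\equiv3\pmod r$.

Suppose that $k_1=rc$ and that $k_0(M)=k_1$. No bundle \eqref{eqline} has $\Delta=2k_1$, because $r_1d$ is not divisible by $r$. Proposition \ref{propcomp} therefore gives
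\[ (2r-1)c\ge n=2rc-\eps, \]
that is, $c\le\eps$. So $n=(r^2-1)\gamma$ is one of $2r-2$, $2r-1$ and $4r-2$. This happens only for $r=2$ and $g\in\{2,3\}$. In these two cases $c=g-1$, and Proposition \ref{proprk2} shows that indeed $k_0(M)=k_1$.
\end{proof}

When $2hk_0(M)=n+1$, only finitely many curves of least degree pass through two generic points. In rank two we can count them.

\begin{prop}\label{propcount}
Let $r=2$, let $d$ be odd and let $g$ be divisible by $4$. Then $k_0(M)=3g/2-1$, and two generic points of $M$ lie on exactly
\[ 2^g\binom{g}{g/2} \]
rational curves of this degree.
\end{prop}

\begin{proof}
Put $k=3g/2-1$. This is $k_0(M)$ by Theorem \ref{thmain}, and it is odd. Put $d_1=(d-k)/2$ and $J=\Pic^{d_1}(C)$, and let $(F,F')$ be a generic pair. Every curve of degree $k$ through $F$ and $F'$ is a generic very free member of its family. It is therefore embedded \cite[II.3.14]{K}, and by Theorem \ref{thcomp} it is a line of extensions. So these curves correspond bijectively to pairs of isomorphic line subbundles of $F$ and $F'$ of degree $d_1$.

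Let $Q(F)$ be the Quot scheme of invertible subsheaves of $F$ of degree $d_1$, with its map to $J$. Letting $F$ vary in $\cB$ gives the stack of extensions of a coherent sheaf of rank one by a line bundle in $J$, with total determinant $L$. This stack is smooth over $J$, and the locus where the quotient is locally free is dense in every fiber.

By generic smoothness, $Q(F)$ and $Q(F')$ are smooth of dimension $k-\gamma=g/2$. For the same reason $Q(F)\times_JQ(F')$ is finite and reduced, and by density all its points are pairs of subbundles. The number we want is thus the intersection number in $J$ of the pushforwards of $[Q(F)]$ and $[Q(F')]$.

Let $\vartheta$ be the class of the theta divisor of $J$, let $\mathcal P$ be a normalized Poincar\'e bundle on $C\times J$, and let $\pi$ be the projection to $J$. By Grothendieck--Riemann--Roch, $-R\pi_*(F\otimes\mathcal P^{-1})$ has total Chern class $e^{2\vartheta}$. By Porteous' formula, each of the two pushforwards has class $(2\vartheta)^{g/2}/(g/2)!$. Since $\vartheta^g=g!$, their product is $2^g\binom{g}{g/2}$.
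\end{proof}

For example, if $g=4$, then two generic points of the nine-dimensional variety $M$ lie on exactly $96$ rational curves of degree five, and on none of smaller degree.

\end{document}
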